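\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\def\qed{\hfill \rule{4pt}{7pt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\begin{document}

\title{\bf On Open Shops with Short Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda$ be the largest load of a job or a machine in an open shop, let $\mu$ be the length of a longest
operation, and let $\tau$ be the optimal nonpreemptive makespan. It is classical that
$\lambda\le\tau\le2\lambda$, and it is conjectured that $\tau\le\frac32\lambda$. The known results that bring
$\tau$ close to $\lambda$ need $\mu/\lambda$ to be small in terms of the number of machines. We remove this
dependence by proving that $\tau\le\lambda+O(\lambda^{10/11}\mu^{1/11})$, with an absolute constant. We also
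prove the conjecture, up to an error of the same kind, when every job and every machine may have one operation
of unrestricted length; here the factor $\frac32$ is best possible. The proofs iterate an equitable halving
step, and the first result extends to edge scheduling in all simple graphs.
\end{abstract}

\section{Introduction}

Let $G$ be a graph in which every edge $e$ has a {\it length} $p(e)>0$ (all graphs in this paper are finite and
simple). A {\it schedule} of $G$ assigns to each edge $e$ an interval of length $p(e)$ in $[0,\infty)$, in such
a way that edges with a common end receive intervals with disjoint interiors. The {\it makespan} of a schedule
is the time at which its last interval ends, and $\tau(G)$ denotes the least possible makespan. A bipartite $G$
is an {\it open shop}: its two color classes are the jobs and the machines, and its edges are the operations.
For general $G$ we obtain the file transfer problem of Coffman {\em et al.} \cite{CGJL} with one port at each
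vertex. The reader may consult Woeginger \cite{W} for a survey of open shops.

The {\it load} $\ell(v)$ of a vertex $v$ is the total length of the edges at $v$. Put \medskip\\
\indent $\lambda(G)=\max\{\ell(v):v\in V(G)\}$ \ and \ $\mu(G)=\max\{p(e):e\in E(G)\}$. \medskip\\
Clearly $\tau(G)\ge\lambda(G)$. Gonzalez and Sahni \cite{GS} showed that an open shop can be finished in time
$\lambda(G)$ if operations may be interrupted. So the ratio $\tau/\lambda$ measures the cost of forbidding
interruptions.

\begin{proposition}[Racsm\'any, see \cite{BF}]\label{prop:greedy}
Every graph $G$ satisfies $\tau(G)\le2\lambda(G)$.
\end{proposition}

To see this, start some waiting edge whenever both of its ends are idle. Until an edge $uv$ starts, one of
$u,v$ is busy with another edge, so $uv$ ends by time $\ell(u)+\ell(v)$. No constant below $2$ is known to work
for all open shops, either as a bound on $\tau/\lambda$ or as an approximation ratio; the latter question
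appears in the list of Schuurman and Woeginger \cite{SW}. Williamson {\em et al.} \cite{WH} proved that a ratio
below $\frac54$ is impossible in polynomial time unless P$\,=\,$NP. The following bound is expected to hold.

\begin{conjecture}[see Woeginger \cite{W}]\label{conj}
Every bipartite graph $G$ satisfies $\tau(G)\le\frac32\lambda(G)$.
\end{conjecture}

\noindent{\bf Example.} A standard instance shows that $\frac32$ cannot be lowered. Take $m\ge2$ machines and
put $a=1-1/m$. Job $0$ has an operation of length $1/m$ on every machine. For $i=1,\dots,m$, job $i$ has a
single operation, of length $a$, on machine $i$. Then $\lambda=1$. In a schedule of makespan $t<2a$, every
operation of length $a$ covers the interval $(t-a,a)$. Job $0$ must avoid this interval, so $2(t-a)\ge1$. It
follows that $\tau\ge\frac32-\frac1m$.

\medskip
Much more is known when the operations are short in terms of the number $m$ of machines. Let $\lambda_0$ be the
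largest load of a machine. The argument for Proposition \ref{prop:greedy} gives $\tau\le\lambda_0+(m-1)\mu$.
Fiala \cite{F} proved that $\tau=\lambda_0$ once $\lambda_0/\mu$ is at least a constant times $m\log m$, and the
logarithm has just been removed.

\begin{theorem}[Cherniavskii {\em et al.} \cite{CK}]
If $\lambda_0\ge23m\mu$, then $\tau=\lambda_0$.
\end{theorem}

Sevastyanov \cite{S} showed that the multiplier $23m$ cannot be replaced by anything below $2m-2$. For each
fixed $m$, Sevastyanov and Woeginger \cite{SeW} gave an approximation scheme. All these results depend on $m$.
The bounds among them rely on each job being light compared with the heaviest machine, and they give nothing
when jobs and machines are both fully loaded.

This leaves the following question. Does $\tau/\lambda$ tend to $1$ as $\mu/\lambda$ tends to $0$, whatever the
numbers of jobs and machines? To our knowledge, neither Conjecture \ref{conj} nor any constant below $2$ was
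known even under this assumption. Our main theorem answers the question.

\begin{theorem}\label{thm:short}
There is an absolute constant $C$ such that every bipartite graph $G$ satisfies
$$\tau(G)\le\lambda(G)+C\,\lambda(G)^{10/11}\mu(G)^{1/11}.$$
\end{theorem}

In particular, Conjecture \ref{conj} holds for every open shop with $\mu\le(2C)^{-11}\lambda$. Theorem
\ref{thm:short} is an open shop counterpart of a theorem of Buchsbaum {\em et al.} \cite{BK}, who showed that
the load bound in dynamic storage allocation is asymptotically attained when all items are small. For
asymptotic results on a different relative of our problem, in which weighted edges are packed into color
classes instead of being placed on a time line, see Gajjala and Khan \cite{GK}.

In the example above, the long operations form a matching and all other operations are short. We prove that
this example is asymptotically the worst one of its kind.

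\begin{theorem}\label{thm:long}
There is an absolute constant $C'$ with the following property. If $M$ is a matching in a bipartite graph $G$,
and every edge outside $M$ has length at most $\mu>0$, then
$$\tau(G)\le\tfrac32\lambda(G)+C'\lambda(G)^{11/12}\mu^{1/12}.$$
\end{theorem}

We do not prove Conjecture \ref{conj} in full. When vertices may carry several edges whose lengths are
comparable with $\lambda$, our arguments do not improve on the factor $2$.

Our halving step resembles the {\it equitable subpartitions} that Ding, Zang and Zhao \cite{DZZ} used to prove
box-perfectness (see Chen, Chen and Zang \cite{CCZ} for an earlier version). They turn a fractional solution
into an integral one by showing that every family of cliques can be halved so that each vertex is covered about
equally by the two halves. Recursive halving of the set
of operations also underlies \cite{BF,CK,F}. Used alone, however, it leaves each part with the same mixture of
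lengths as the whole, and the mixture is what makes scheduling hard. We therefore apply the halving to the
{\it vertices}. Each vertex first draws up a timetable that keeps edges of different sizes apart. We then split
the vertices repeatedly, and equitably, into those that keep their timetables and those that shift them. At the
end, every vertex finds a fair share of its neighbors available at all times.

Section 2 develops this tool. Sections 3 and 4 prove Theorems \ref{thm:short} and \ref{thm:long}, and Section 5
removes the assumption that $G$ is bipartite from Theorem \ref{thm:short}, at the cost of a slightly smaller
exponent. We have not tried to optimize the exponents.

\section{Equitable shifts}

This section collects the partitioning lemmas used in the rest of the paper. The halving step is supplied by
the following result, which is Theorem 2 of \cite{H}.

\begin{lemma}[Harvey \cite{H}]\label{lem:harvey}
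Let $A$ be a real matrix whose entries have absolute value at most $1$, whose rows have $\ell_1$-norm at most
$R$, and whose columns have $\ell_1$-norm at most $\Delta$, where $R\ge\max\{\Delta,4\}$ and $\Delta\ge2$. Then
some vector $y$ with entries $\pm1$ satisfies $\|Ay\|_\infty=O(\sqrt{R\log(R\Delta)})$.
\end{lemma}

We use it in rescaled form. Suppose that $0<\delta\le\frac14$, that the entries of $A$ have absolute value at
most $\delta$, and that all rows and columns of $A$ have $\ell_1$-norm at most $2$. Applying the lemma to
$A/\delta$ with $R=\Delta=2/\delta$, we obtain a vector $y$ with entries $\pm1$ such that
\begin{equation}\label{eq:eta}
\|Ay\|_\infty\le\eta(\delta):=C_0\sqrt{\delta\ln(1/\delta)},
\end{equation}
where $C_0$ is an absolute constant. It is essential that this bound does not involve the dimensions of $A$.

The next lemma iterates (\ref{eq:eta}). In its applications, $X$ indexes the timetables to be shifted and $Y$
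indexes the quantities to be balanced.

\begin{lemma}\label{lem:shift}
Let $0<\delta\le\frac14$, let $h\ge1$, and put $\Gamma=\mathbb Z_2^h$ and $T=2^h$. Let $X,Y$ be finite sets.
For $r\in Y$ and $x\in X$, let $a_{rx}:\Gamma\to[0,\delta]$ be a function. Suppose that \smallskip\\
\indent (i) \ $\sum_{x\in X}\max_{i\in\Gamma}a_{rx}(i)\le1$ for all $r\in Y$; and \\
\indent (ii) $\sum_{r\in Y}\sum_{i\in\Gamma}a_{rx}(i)\le1$ for all $x\in X$. \smallskip\\
Then there exist $t_x\in\Gamma$ $(x\in X)$ such that, for all $r\in Y$ and $i\in\Gamma$,
$$\Big|\sum_{x\in X}a_{rx}(i+t_x)-\frac1T\sum_{x\in X}\sum_{j\in\Gamma}a_{rx}(j)\Big|\le h\,\eta(\delta).$$
\end{lemma}

\noindent{\bf Proof.} Let $b_1,\dots,b_h$ be a basis of $\Gamma$. For a function $f$ on $\Gamma$, define
$(P_kf)(i)=\frac12(f(i)+f(i+b_k))$. We construct elements $t_x^k$ for $k=0,\dots,h$, starting with $t_x^0=0$,
and we write $f_r^k(i)=\sum_xa_{rx}(i+t_x^k)$.

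Suppose that the elements $t_x^{k-1}$ have been chosen. Let $A$ be the matrix with rows indexed by
$Y\times\Gamma$, columns indexed by $X$, and entries
$$A_{(r,i),x}=a_{rx}(i+t_x^{k-1})-a_{rx}(i+b_k+t_x^{k-1}).$$
These entries have absolute value at most $\delta$. By (i) and (ii), the rows have $\ell_1$-norm at most $1$
and the columns have $\ell_1$-norm at most $2$. Take $y$ as in (\ref{eq:eta}). Put $t_x^k=t_x^{k-1}$ if
$y_x=1$, and $t_x^k=t_x^{k-1}+b_k$ if $y_x=-1$. In both cases
$$a_{rx}(i+t_x^k)=\tfrac12\big(a_{rx}(i+t_x^{k-1})+a_{rx}(i+b_k+t_x^{k-1})\big)+\tfrac12A_{(r,i),x}\,y_x.$$
Summing over $x$ gives

\smallskip
\noindent(1) \ $\|f_r^k-P_kf_r^{k-1}\|_\infty\le\eta(\delta)$ for all $r\in Y$.
\smallskip

No $P_k$ increases the norm $\|\cdot\|_\infty$, so (1) implies
$\|f_r^h-P_h\cdots P_1f_r^0\|_\infty\le h\eta(\delta)$. The function $P_h\cdots P_1f_r^0$ is constant, and its
value is the average of $f_r^0$ over $\Gamma$. Hence $t_x=t_x^h$ is as required. \qed

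\medskip
We also need to round a fractional partition of the edges. The argument is the familiar one of Beck and Fiala
\cite{BeF} (see also Karp {\em et al.} \cite{KL}), and we include it for completeness.

\begin{lemma}\label{lem:round}
Let $G$ be a graph with $\mu(G)\le\delta$ and let $W$ be a finite set. Let $x(e,w)\ge0$ be given for
$e\in E(G)$ and $w\in W$, with $\sum_{w}x(e,w)=1$ for every $e$. Then $G$ can be decomposed into edge-disjoint
spanning subgraphs $G_w$ $(w\in W)$ such that \smallskip\\
\indent (i) \ $e\in E(G_w)$ only if $x(e,w)>0$; and \\
\indent (ii) the load of each vertex $v$ in $G_w$ is at most $\sum_{e\ni v}p(e)x(e,w)+4\delta$.
\end{lemma}

\noindent{\bf Proof.} We modify $x$ in steps. Call a variable {\it floating} if its current value lies strictly
between $0$ and $1$. Call a pair $(v,w)$ {\it active} if at least five of the variables $x(e,w)$ with $e\ni v$
are floating.

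Suppose that there are $F>0$ floating variables. An edge with a floating variable has at least two of them, so
there are at most $F/2$ such edges. Each variable belongs to two pairs, so at most $2F/5$ pairs are active.
Since $F/2+2F/5<F$, there is a nonzero direction, supported on the floating variables, that preserves
$\sum_wx(e,w)$ for every edge $e$ and $\sum_{e\ni v}p(e)x(e,w)$ for every active pair $(v,w)$. Move in this
direction until some floating variable reaches $0$ or $1$, and repeat.

When no floating variable remains, put $e$ into $G_w$ if $x(e,w)=1$. A variable equal to $0$ is never changed,
which gives (i). The sum associated with $(v,w)$ is unchanged while this pair is active. Afterwards at most
four of its terms change, each by at most $\delta$ in total. This gives (ii). \qed

\medskip
The last lemma treats edges of nearly equal length.

\begin{lemma}\label{lem:konig}
Let $G$ be a bipartite graph in which every edge has length between $q$ and $(1+\gamma)q$, where $q,\gamma>0$.
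Then $\tau(G)\le(1+\gamma)\lambda(G)$.
\end{lemma}

\noindent{\bf Proof.} The maximum degree of $G$ is at most $\lambda(G)/q$. By K\H{o}nig's edge-coloring
theorem, $E(G)$ is the union of at most $\lambda(G)/q$ disjoint matchings. Process them one after another,
allowing time $(1+\gamma)q$ for each. \qed

\section{Short operations}

This section is devoted to Theorem \ref{thm:short}. The main step is to divide an open shop into parts of
nearly equal load, in each of which edges of very different lengths do not meet, except among the very shortest
edges. Those shortest edges are then handled by induction.

\begin{lemma}\label{lem:split}
There is a constant $\gamma_0>0$ with the following property. Let $0<\gamma\le\gamma_0$ and
$\delta=\gamma^{11}$, and let $G$ be a bipartite graph with $\lambda(G)\le1$ and $\mu(G)\le\delta$. Then, for
some integer $T\ge2$, the graph $G$ can be decomposed into $T^2$ edge-disjoint subgraphs, each of maximum load
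at most $(1+3\gamma)/T^2$, such that every component $H$ of each subgraph satisfies one of the following:
\smallskip\\
\indent (a) the lengths of any two edges of $H$ differ by a factor of at most $1+\gamma$; \\
\indent (b) every edge of $H$ has length at most $\delta/(2^{11}T^2)$.
\end{lemma}

\noindent{\bf Proof.} Let $U,V$ be the color classes of $G$. Choose $T=2^h$ with
$\gamma^{-2}\ln^2(1/\gamma)\le T<2\gamma^{-2}\ln^2(1/\gamma)$, and put
$$\Gamma=\mathbb Z_2^h,\qquad \delta'=\frac{\delta}{2^{11}T^2},\qquad
N=\Big\lceil\frac{\ln(2^{11}T^2)}{\ln(1+\gamma)}\Big\rceil .$$
As $\gamma\to0$, we have $N=O(\gamma^{-1}\ln(1/\gamma))$, while $\gamma T\ge\gamma^{-1}\ln^2(1/\gamma)$. Also
$h\eta(\delta)+4\delta=O(\gamma^{11/2}\ln^{3/2}(1/\gamma))$, while
$\gamma/T^2\ge\gamma^5/(4\ln^4(1/\gamma))$. So we can choose $\gamma_0\le\frac12$ small enough that $h\ge1$ and

\smallskip
\noindent(1) \ $N+1\le\gamma T$ \ and \ $h\eta(\delta)+4\delta\le\gamma/T^2$.
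\smallskip

Let $E_0$ consist of the edges of length at most $\delta'$. For $k=1,\dots,N$, let $E_k$ consist of the edges
$e$ with $\delta'(1+\gamma)^{k-1}<p(e)\le\delta'(1+\gamma)^k$. These sets partition $E(G)$, because
$\delta'(1+\gamma)^N\ge\delta$. Let $\ell_k(v)$ be the total length of the edges of $E_k$ at a vertex $v$, and
put
$$n_k(v)=\lceil(1-\gamma)T\ell_k(v)\rceil.$$
Note that $n_k(v)\ge1$ whenever $v$ meets $E_k$. By (1), $\sum_kn_k(v)\le(1-\gamma)T+N+1\le T$. Hence we can
choose, for each vertex $v$, disjoint subsets $S_0(v),\dots,S_N(v)$ of $\Gamma$ with $|S_k(v)|=n_k(v)$. These
sets form the timetable of $v$. We claim that they can be chosen so that

\smallskip
\noindent(2) \ for every vertex $v$, every $k$, and every $i\in\Gamma$,
$$\sum_{u:\ uv\in E_k,\ i\in S_k(u)}\frac{p(uv)}{n_k(u)}\ \le\ \frac{\ell_k(v)}T+h\eta(\delta).$$

To prove (2), start from any choice and apply Lemma \ref{lem:shift} with $X=U$ and $Y=V\times\{0,\dots,N\}$.
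For $r=(v,k)$, set $a_{ru}(i)=p(uv)/n_k(u)$ if $uv\in E_k$ and $i\in S_k(u)$, and set $a_{ru}(i)=0$ otherwise.
These values lie in $[0,\delta]$. If $uv\in E_k$ then $\sum_ia_{ru}(i)=p(uv)$. So the sum in condition (i) of
that lemma is at most $\ell_k(v)\le1$, the sum in condition (ii) equals $\ell(u)\le1$, and
$\sum_u\sum_ja_{ru}(j)=\ell_k(v)$. Replace each set $S_k(u)$ with $u\in U$ by its translate $S_k(u)+t_u$. The
sets at $u$ remain disjoint and keep their sizes, and now (2) holds for all $v\in V$. This conclusion involves
only the timetables of vertices in $U$. We may therefore repeat the argument with $U$ and $V$ interchanged,
which proves (2).

The required subgraphs will be indexed by $\Gamma\times\Gamma$. Vertices of $U$ read their timetables from the
first coordinate, and vertices of $V$ from the second. For an edge $e=uv\in E_k$ with $u\in U$ and $v\in V$,
define
$$x(e,(i,j))=\begin{cases}\dfrac1{n_k(u)\,n_k(v)}&\text{if $i\in S_k(u)$ and $j\in S_k(v)$,}\\[8pt]
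0&\text{otherwise.}\end{cases}$$
For each $e$ these numbers sum to $1$. We next show that

\smallskip
\noindent(3) \ $\sum_{e\ni v}p(e)\,x(e,(i,j))\le(1+2\gamma)/T^2+h\eta(\delta)$ for every vertex $v$ and all
$i,j\in\Gamma$.
\smallskip

By symmetry we may assume that $v\in V$. If $j$ belongs to no $S_k(v)$, then the sum is zero. Otherwise $j$
belongs to exactly one $S_k(v)$, and only edges of $E_k$ contribute. By (2), the sum is then at most
$$\frac1{n_k(v)}\Big(\frac{\ell_k(v)}T+h\eta(\delta)\Big)\le\frac1{(1-\gamma)T^2}+h\eta(\delta).$$
Since $\gamma\le\frac12$, this proves (3).

Let $G_{ij}$ $(i,j\in\Gamma)$ be the subgraphs obtained by applying Lemma \ref{lem:round} to $x$. By (1) and
(3), each of them has maximum load at most $(1+3\gamma)/T^2$. An edge of $E_k$ at $u\in U$ can lie in $G_{ij}$
only if $i\in S_k(u)$, and an edge of $E_k$ at $v\in V$ can lie in $G_{ij}$ only if $j\in S_k(v)$. Thus any two
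edges of $G_{ij}$ with a common end belong to the same set $E_k$. It follows that the edges of each component of
$G_{ij}$ lie in a single $E_k$. The component satisfies (a) if $k\ge1$, and (b) if $k=0$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:short}.} Put $C=\max\{9,1/\gamma_0\}$. We use induction on the number
of edges, which we may assume is positive. After scaling, $\lambda(G)=1$. Let $\delta=\mu(G)$ and
$\gamma=\delta^{1/11}$. We have to show that $\tau(G)\le1+C\gamma$. If $C\gamma\ge1$, this follows from
Proposition \ref{prop:greedy}. So assume that $C\gamma<1$. Then $\gamma<\gamma_0$, and Lemma \ref{lem:split}
applies. Write $\Lambda=(1+3\gamma)/T^2$, and let $H$ be a component of one of the $T^2$ subgraphs. We claim
that

\smallskip
\noindent(1) \ $\tau(H)\le(1+C\gamma/2)\Lambda$.
\smallskip

If $H$ satisfies (a), then (1) follows from Lemma \ref{lem:konig}. If $H$ satisfies (b), then it contains no
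longest edge of $G$, so it has fewer edges than $G$. Moreover $\lambda(H)\le\Lambda$ and
$\mu(H)\le\delta\Lambda/2^{11}$. The induction hypothesis gives
$$\tau(H)\le\Lambda+C\Lambda^{10/11}(\delta\Lambda/2^{11})^{1/11}=(1+C\gamma/2)\Lambda,$$
which proves (1).

Process the $T^2$ subgraphs one after another, running the components of each subgraph in parallel. By (1),
and since $C\gamma<1$ and $C\ge9$, the makespan is at most
$$(1+3\gamma)(1+C\gamma/2)\le1+\tfrac92\gamma+\tfrac12C\gamma\le1+C\gamma.$$
This completes the induction. \qed

\medskip
\noindent{\bf Remark.} Two features of the proof keep the constant absolute. First, only the $N$ longest size
classes are separated in one step, so $T$ does not depend on how many different lengths occur. Second, the
remaining edges are so short that the relative error allowed for them is halved, and the losses therefore form
a geometric series.

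\section{One long operation at each vertex}

We now prove Theorem \ref{thm:long}. The schedule consists of a middle period, of length about $\lambda/2$, and
two outer periods of about the same length. The edges of $M$ use the middle period, and those that are too long
for it extend into one of the outer periods. All other edges are processed in the outer periods. An equitable
halving decides which way each long edge extends.

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:long}.} Scale so that $\lambda(G)=1$, and write $\delta$ for the
resulting value of $\mu$. By Proposition \ref{prop:greedy}, we may assume that $\delta$ is smaller than any
prescribed absolute constant. Put $k=\lceil\delta^{-1/12}\rceil$.

Let $L$ be the set of edges in $M$ of length greater than $\frac12$, and call the ends of these edges
{\it tight}. For $g\in L$, put
$$k_g=\max\{1,\lceil2k(1-p(g))\rceil\},$$
so that $1\le k_g\le k$. Write $k_v=k_g$ for both ends $v$ of $g$. Since all loads are at most $1$,

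\smallskip
\noindent(1) \ the edges outside $M$ at a tight vertex $v$ have total length at most $k_v/(2k)$.
\smallskip

We assign a {\it side} $\sigma(g)\in\mathbb Z_2$ to each $g\in L$, and write $\sigma(v)=\sigma(g)$ for its ends.
For a vertex $v$ that is not tight, let $s(v)$ be the total length of the edges joining $v$ to tight vertices.
We claim that the sides can be chosen so that

\smallskip
\noindent(2) \ for every vertex $v$ that is not tight and every $i\in\mathbb Z_2$, the edges joining $v$ to
tight vertices of side $i$ have total length at most $s(v)/2+\eta(\delta)$.
\smallskip

Apply Lemma \ref{lem:shift} with $h=1$ and $X=L$, taking $Y$ to be the set of vertices that are not tight.
Since $G$ is simple and bipartite, at most one edge joins a vertex $v\in Y$ to an end of $g\in L$, and such an
edge is not in $M$. Let $a_{vg}(0)$ be its length, or $0$ if there is no such edge, and let $a_{vg}(1)=0$.
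Condition (i) holds because $\ell(v)\le1$. Condition (ii) holds because the other edges at each end of $g$ have
total length less than $\frac12$. Then $\sigma(g)=t_g$ satisfies (2).

Consider $2k$ {\it cells} $(i,j)$, where $i\in\mathbb Z_2$ and $1\le j\le k$. They will be placed on the time
line in the order
$$(0,1),\ (0,2),\ \dots,\ (0,k),\ \text{middle period},\ (1,k),\ \dots,\ (1,2),\ (1,1).$$
For $g\in L$, we reserve for $g$ the middle period and the cells $(\sigma(g)+1,j)$ with $j>k_g$. Together these
form an interval. All other cells are {\it free} at the ends of $g$, and every cell is free at a vertex that is
not tight. To each edge $e=uv$ outside $M$ we assign a set $W_e$ of cells, as follows. \smallskip\\
\indent $\bullet$ If neither end is tight, then $W_e$ consists of all $2k$ cells. \\
\indent $\bullet$ If $u$ is tight, and either $v$ is not tight or $\sigma(v)=\sigma(u)$, then
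$W_e=\{(\sigma(u),j):1\le j\le k\}$. \\
\indent $\bullet$ If both ends are tight and $\sigma(u)\ne\sigma(v)$, name the ends so that $k_u\le k_v$, and
let \\ \makebox[26pt]{} $W_e=\{(\sigma(u),j):1\le j\le k_v\}$. \smallskip\\
In each case we see that

\smallskip
\noindent(3) \ every cell in $W_e$ is free at both ends of $e$, and $|W_e|\ge k_z$ for each tight end $z$ of
$e$.
\smallskip

Put $x(e,w)=1/|W_e|$ for $w\in W_e$, and $x(e,w)=0$ for all other cells $w$. Then

\smallskip
\noindent(4) \ $\sum_{e\ni v,\,e\notin M}p(e)\,x(e,w)\le\frac1{2k}+\eta(\delta)$ for every vertex $v$ and every
cell $w$.
\smallskip

Indeed, if $v$ is tight, then by (1) and (3) the sum is at most $\frac1{k_v}\cdot\frac{k_v}{2k}$. If $v$ is not
tight, then by (2) it is at most
$$\frac{1-s(v)}{2k}+\frac{s(v)/2+\eta(\delta)}k\le\frac1{2k}+\eta(\delta).$$

By (4) and Lemma \ref{lem:round}, the edges outside $M$ can be distributed among the cells so that each edge
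$e$ goes to a cell in $W_e$, and each cell receives a graph of maximum load at most
$\Lambda=\frac1{2k}+\eta(\delta)+4\delta$. By Theorem \ref{thm:short}, each of these graphs can be scheduled
within time
$$D=\Lambda\big(1+C(\delta/\Lambda)^{1/11}\big).$$
We have $k(\eta(\delta)+4\delta)=O(\delta^{1/12})$ and $\delta/\Lambda\le2k\delta=O(\delta^{11/12})$. Hence

\smallskip
\noindent(5) \ $1\le2kD\le1+O(\delta^{1/12})$.
\smallskip

Give each cell length $D$, and give the middle period length $\frac12+\frac1{2k}$. Process the edges of
$M\setminus L$ in the middle period. By (5), the interval reserved for $g\in L$ has length at least
$$\frac12+\frac1{2k}+\frac{k-k_g}{2k}=1-\frac{k_g-1}{2k}\ge p(g),$$
so $g$ can be processed there. Since $M$ is a matching, (3) shows that the result is a schedule of $G$. Its
makespan is at most $2kD+\frac12+\frac1{2k}=\frac32+O(\delta^{1/12})$, as required. \qed

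\medskip
\noindent{\bf Remark.} The example in Section 1 satisfies the hypothesis of Theorem \ref{thm:long} with
$\lambda=1$ and $\mu=1/m$. So the factor $\frac32$ in this theorem cannot be improved.

\section{General graphs}

Our last result shows that odd cycles do not matter when all edges are short. One more application of Lemma
\ref{lem:shift} reduces it to the bipartite case.

\begin{theorem}\label{thm:general}
There is an absolute constant $C''$ such that every graph $G$ satisfies
$$\tau(G)\le\lambda(G)+C''\lambda(G)^{11/12}\mu(G)^{1/12}.$$
\end{theorem}

\noindent{\bf Proof.} Scale so that $\lambda(G)=1$, and put $\delta=\mu(G)$. By Proposition \ref{prop:greedy},
we may assume that $\delta$ is smaller than any prescribed absolute constant. Choose $T=2^h$ with
$\delta^{-1/12}\le T<2\delta^{-1/12}$, and let $\Gamma=\mathbb Z_2^h$.

Apply Lemma \ref{lem:shift} with $X=Y=V(G)$, where $a_{vu}(0)=p(uv)$ for each edge $uv$ and all other values
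are zero. Conditions (i) and (ii) both say that loads are at most $1$. We obtain labels $t_u\in\Gamma$ such that

\smallskip
\noindent(1) \ for every vertex $v$ and every $i\in\Gamma$, the edges joining $v$ to vertices with label $i$
have total length at most $1/T+h\eta(\delta)$.
\smallskip

Let $F$ be the set of edges whose ends have the same label. By (1) and Proposition \ref{prop:greedy}, $F$ can
be scheduled within time $2/T+2h\eta(\delta)=O(\delta^{1/12})$.

For an edge $e=uv\notin F$, exactly $T/2$ vectors $y\in\Gamma$ satisfy $y\cdot(t_u+t_v)=1$, where the inner
product is taken modulo $2$. Put $x(e,y)=2/T$ for these vectors, and $x(e,y)=0$ for all others. For fixed $v$
and $y$, at most $T/2$ labels $i$ satisfy $y\cdot(i+t_v)=1$. So (1) gives

\smallskip
\noindent(2) \ $\sum_{e\ni v,\,e\notin F}p(e)\,x(e,y)\le1/T+h\eta(\delta)$ for every vertex $v$ and every
$y\in\Gamma$.
\smallskip

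By Lemma \ref{lem:round}, the edges outside $F$ can be divided into graphs $G_y$ $(y\in\Gamma)$ of maximum load
at most $\Lambda=1/T+h\eta(\delta)+4\delta$. Each $G_y$ is bipartite, since the map $u\mapsto y\cdot t_u$ is a
proper $2$-coloring of it. We have $T\Lambda=1+O(\delta^{1/12})$ and
$\delta/\Lambda\le T\delta=O(\delta^{11/12})$. By Theorem \ref{thm:short}, processing the graphs $G_y$ one after
another takes time at most
$$T\Lambda\big(1+C(\delta/\Lambda)^{1/11}\big)=1+O(\delta^{1/12}).$$
Appending the schedule of $F$ completes the proof. \qed

\medskip
\noindent{\bf Remark.} Parallel edges cannot be allowed in Theorem \ref{thm:general}. If each side of a
triangle is replaced by $n$ parallel edges of length $1$, then $\lambda=2n$ and $\mu=1$, but $\tau=3n$.

\end{document}
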